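# A short proof of the double leaves theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias and Williamson proved that double leaves form a basis of every morphism space in the diagrammatic Hecke category. We give a short proof in the same generality. We first show, directly from the relations, that a diagram never needs to be wider than its boundary. The theorem then follows from one exact sequence and a count of ranks.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with a realization $\mathfrak h$ over a commutative domain $\Bbbk$. Put $R=\operatorname{Sym}(\mathfrak h^*)$, and let $\mathcal D$ be the diagrammatic category of Elias and Williamson [EW].

Our hypotheses are those of [EW], as corrected in [EW2]. The Jones–Wenzl projectors needed to define $\mathcal D$ exist and are rotatable (see [H1] for a criterion), and Demazure surjectivity holds. In particular, for each $s\in S$ we have $\alpha_s\ne0$, and some $\delta\in\mathfrak h^*$ has $\partial_s\delta=1$. The realization need not be faithful, symmetric or balanced.

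**Theorem A** ([EW, Theorem 1.1]). *Let $x,y$ be words in $S$. For each pair of subexpressions of $x$ and $y$ with the same endpoint, choose any double leaf. These morphisms form a basis of the left $R$-module $\operatorname{Hom}_{\mathcal D}(x,y)$.*

### Previous work

Libedinsky constructed the light leaves and double leaves bases for Soergel bimodules [L1, L3]. Presentations of the category were first found for right-angled groups [L2], in type $A$ [EK], and in dihedral type [El].

To my knowledge, the only proof of Theorem A in general type is that of [EW], completed in [EW2]. Its authors call it "quite convoluted". Spanning is proved in [EW, §7] by two interlocking inductions on width. Each generator is placed under an arbitrary light leaf and the result is rewritten case by case, with one case delegated to the dihedral theorem of [El]. Independence is proved by localizing the light leaves and establishing triangularity for the path dominance order.

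Recently, Hazi extended the theorem beyond Demazure surjectivity by adding one relation [H2], and Nechitailo computed the $H_3$ relation that [EW] left implicit [N].

### What is new

We first prove a statement that does not mention leaves. The *width* of a diagram is the largest number of strands in a horizontal slice.

**Theorem B.** *Every morphism $x\to y$ is a linear combination of diagrams of width $\max(|x|,|y|)$. In particular, every closed diagram equals a polynomial.*

This is a known consequence of Theorem A. However, [EW, §7.2] remarks that no direct proof was known even for closed diagrams, outside type $A$ and dihedral type. There are two new steps here.

1. **A direct proof of Theorem B (§4).** The only difficult peak in a diagram is a split, followed by braid moves, followed by a merge. We show that removability of such peaks is transitive. This reduces the problem to two configurations, both of which are zero.
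2. **A formal deduction of Theorem A (§§5–6).** It gives spanning and independence together.

We never rewrite a generator placed under a light leaf. We need no dihedral basis theorem and no computation with localized leaves.

Some ingredients are borrowed. Induction on width, sliding dots, and working modulo dots on top come from [EW, §7]. Building bases by adjunction is Libedinsky's idea [L1]. Identity (1) is the "cinching relation" of [H2, §3], and Lemma 3 is a form of a theorem of Tits [T]. We prove what we need of each.

### What is quoted

We use the definition of $\mathcal D$ and three textbook facts [BB, Chapters 2–3].

- **(C1)** Any two reduced words for an element are connected by braid moves.
- **(C2)** If $J$ is a set of right descents of $w$, then $W_J$ is finite, and $w$ has a reduced word ending in any given reduced word for the longest element $w_J$.
- **(C3)** If $u$ is the shortest element of a coset $uW_J$, then $\ell(uc)=\ell(u)+\ell(c)$ for all $c\in W_J$.

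For independence only, we also use the consistency of the defining relations:

- **(NC)** The natural map $R\to\operatorname{End}_{\mathcal D}(\varnothing)$ is injective.

This follows from the main theorem of [EW2]; see its §7 for unbalanced realizations. That theorem checks the relations on explicit matrices over $\operatorname{Frac}R$. It gives a monoidal functor on $\mathcal D$ sending the polynomial $f$ to the $1\times1$ matrix $(f)$. In type $H_3$, consistency is the condition by which [EW] specifies the relation, and it is verified for the explicit relation in [N, Theorem A and Corollary B(1)].

The earlier proof needs the same verification. We use only its consequence (NC), which is necessary for Theorem A and plays no part in spanning.

## 2. Definitions

### Diagrams

The objects of $\mathcal D$ are words in $S$, and $|x|$ denotes the length of $x$. The generating morphisms are:

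- boxes $f:\varnothing\to\varnothing$, for $f\in R$;
- dots $\eta:\varnothing\to s$ and $\epsilon:s\to\varnothing$;
- splits $\Delta:s\to ss$ and merges $\mu:ss\to s$;
- for each ordered pair $s\neq t$ with $m=m_{st}<\infty$, the $2m$-valent vertex $\beta:sts\cdots\to tst\cdots$, with $m$ letters on each side.

Cups and caps are $\Delta\eta$ and $\epsilon\mu$. The ring $R$ acts by placing boxes on the far left.

A *layer* is a generator tensored with identities. A *diagram* is a composable sequence of layers, and diagrams span all morphism spaces. The width of a diagram is the greatest length of a word occurring in it, including its source and target. We write $\overline D$ for the diagram $D$ turned upside down.

The layer $\epsilon_i$ deletes letter $i$, and $\mu_i$ merges letters $i$ and $i+1$. These are the *lowering* layers. The *raising* layers are $\eta_i=\overline{\epsilon_i}$ and $\Delta_i=\overline{\mu_i}$. A diagram made only of boxes and vertices $\beta$ is *level*. A layer containing $\beta$ is a *move*, and a sequence of moves is a *path*.

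A *valley* is a diagram that has at least one lowering layer, and in which all lowering layers precede all raising layers. A *forest* is a planar graph made of dots and trivalent vertices whose components are trees, each meeting the boundary.

### Relations

Besides isotopy and the arithmetic of boxes, the relations are as follows [EW, §§5.1–5.2].

**(R1)** Each $(s,\mu,\eta,\Delta,\epsilon)$ is a Frobenius algebra, with $\epsilon\eta=\alpha_s$ and $\mu\Delta=0$.

**(R2)** $f\otimes1_s=1_s\otimes s(f)+\eta\circ\partial_s(f)\circ\epsilon$.

**(R3)** *Two-colour associativity.* Let $sdr$ be an alternating word in $s,t$ of length $m+1$, with first letter $s$ and last letter $r$. Let $\theta$ be the path
$$ssd\xrightarrow{\,1_s\otimes\beta\,}sdr\xrightarrow{\,\beta\otimes1_r\,}drr.$$
Then $(1_d\otimes\mu)\,\theta=\beta\,(\mu\otimes1_d)$. A rotation of this relation reads $\overline\theta\,(1_d\otimes\Delta)=(\Delta\otimes1_d)\,\overline\beta$.

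**(R4)** A $2m$-valent vertex with a dot on any leg equals the Jones–Wenzl morphism with a trivalent vertex on one leg. The Jones–Wenzl morphism is by definition a linear combination of forests. Attaching trivalent vertices to two opposite legs turns it into an endomorphism of an alternating word of length $m$. It is normalized so that the identity has coefficient $1$ in this endomorphism.

**(R5)** *Zamolodchikov relations.* Let $|J|=3$ with $W_J$ finite. The Cayley graph of $W_J$ is the $1$-skeleton of a $3$-dimensional polytope, whose $2$-faces are the cosets of the rank two standard parabolic subgroups. Reduced words for $w_J$ are shortest edge paths from $1$ to $w_J$, and a move pushes such a path across one face. The relation compares two paths of moves $Z_1,Z_2$, with the same source and target, that together cross each face exactly once (see also [EW3]). It says $Z_1=Z_2$, except in type $H_3$, where $Z_1-Z_2$ is a linear combination of valleys.

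This is the meaning of "lower terms" used in [EW, §7.1]. The relation of [N] has this form, since its lower terms are double leaves through shorter words.

For an unbalanced realization there are two versions of each vertex $\beta$, differing by a unit of $\Bbbk$. Fix either one. Then (R3)–(R5) hold up to unit factors, which is all that we use.

By the Frobenius relations, a tree depends only on its boundary points. Hence **every forest can be drawn as lowering layers followed by raising layers**. To do so, work from the innermost components outwards. Merge the bottom legs of each component, and finish with a dot if it misses the top. Then do the same from the top.

### Leaves

A subexpression of $x=s_1\cdots s_n$ is a sequence $\mathbf e\in\{0,1\}^n$. Its endpoint is $s_1^{e_1}\cdots s_n^{e_n}\in W$. A *light leaf* for $\mathbf e$ is a diagram from $x$ to a reduced word for this endpoint, built by the following rules.

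The empty diagram is the light leaf of the empty word. If $vs$ is reduced and $L$ is a light leaf for $\mathbf e$, put
$$
\begin{array}{lll}
U_0L=L\otimes\epsilon, & U_1L=L\otimes1_s, & \text{if } L:x\to v,\\[2pt]
D_0L=(1_v\otimes\mu)(L\otimes1_s),\quad & D_1L=(1_v\otimes\epsilon\mu)(L\otimes1_s),\quad & \text{if } L:x\to vs.
\end{array}
$$
Then $U_iL$, respectively $D_iL$, is a light leaf for the subexpression $(\mathbf e,i)$ of $xs$. Finally, a light leaf followed by any path is a light leaf for the same subexpression. This is the construction of [EW, §6.1], with all choices allowed.

A *double leaf* for $(\mathbf e,\mathbf f)$ is a composite $\overline{L_{\mathbf f}}L_{\mathbf e}:x\to y$, where $L_{\mathbf e}$ and $L_{\mathbf f}$ are light leaves of $x$ and $y$ with the same target.

## 3. Three lemmas

**Lemma 1.** *We have*
$$1_{ss}=\Delta(\epsilon\otimes1_s)+(\eta\otimes1_s)\mu-\alpha_s\,\Delta\mu.\tag{1}$$
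*The maps $\Delta$ and $\eta\otimes1_s$ exhibit $ss$ as a direct sum of two copies of $s$ (ignoring the grading).*

*Proof.* Write $[f]=1_s\otimes f\otimes1_s$ and $H=\Delta\mu$. By (R1), $H$ can be drawn as two vertical strands joined by a horizontal bar. Choose $\delta$ with $\partial_s\delta=1$, and move it across the bar using (R2). This gives
$$1_{ss}=H[\delta]-[s\delta]H.$$
Also by (R2),
$$[\delta]=s\delta\cdot1_{ss}+\eta\epsilon\otimes1_s,\qquad [s\delta]=\delta\cdot1_{ss}-\eta\epsilon\otimes1_s.$$
Substituting, and using $\delta-s\delta=\alpha_s$, gives (1). By (1) and (R1), the maps $\epsilon\otimes1_s-\alpha_s\mu$ and $\mu$ are the projections of the asserted direct sum. ∎

Call a morphism between words of length $n$ *broken* if it is a linear combination of diagrams $\eta_i\,g\,\epsilon_j$ with $g$ of width less than $n$. For paths, write $\pi\sim\pi'$ if $\pi-\lambda\pi'$ is broken for some $\lambda\in\Bbbk^\times$.

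**Lemma 2.**

(a) *If $\phi$ is a level diagram of width $n$, then $\epsilon_i\phi$ is a linear combination of diagrams $g\,\epsilon_j$ with $g$ of width less than $n$. Likewise, $\phi\,\eta_i$ is a linear combination of such diagrams $\eta_j\,g$.*

(b) *Broken morphisms stay broken when composed with level diagrams or tensored with identities. So $\sim$ is an equivalence relation compatible with composing paths and tensoring with identities.*

(c) *A valley between reduced words of equal length is broken.*

(d) *The morphism $1_x\otimes f-x(f)\otimes1_x$ is broken. So every level diagram is an $R$-multiple of a path plus a broken morphism.*

(e) *Every path satisfies $\overline\pi\pi\sim1$.*

*Proof.* (a) By induction we may assume that $\phi$ is one layer. If the dot is not on a leg of a vertex $\beta$, use the interchange law. Otherwise (R4) replaces the dotted vertex by forests from a word of length $m$ to one of length $m-1$. Draw each forest as lowering layers followed by raising layers. Its source is alternating, so its first layer is a dot. The rest has width $m-1$. The second assertion is proved in the same way, upside down.

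(b) This follows from (a).

(c) Moves preserve reducedness, and a reduced word has no equal adjacent letters. So the first lowering layer and the last raising layer are dots. Between them the width is smaller. Now apply (b).

(d) Apply (R2) repeatedly, and use (b).

(e) It suffices to treat $\pi=\beta$. Put a dot on the last output strand in the first equation of (R3). On the left the merge becomes a cap, leaving two vertices joined by $m$ edges. This is a rotation of $\overline\beta\beta$. On the right, (R4) gives the Jones–Wenzl morphism with trivalent vertices on two opposite legs. Thus $\overline\beta\beta$ is a unit multiple of the identity plus a combination of other forests. These are valleys, hence broken by (c). ∎

**Lemma 3.** *Two paths with the same reduced source and the same target are equivalent under $\sim$.*

*Proof.* Induct on the length of the element $w$ represented by the source; the case $w=1$ is trivial. By Lemma 2, paths between reduced words for $w$ form a groupoid modulo $\sim$. We show that all its loops are trivial.

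By (C1) and induction, two reduced words for $w$ ending in $s$ are joined by a path that never touches the last letter, and such a path is unique up to $\sim$. Use these paths to identify all the words ending in $s$ with one object $[s]$.

A move that touches the last letter has the form $1_u\otimes\beta$, and gives an arrow $g_{ts}:[s]\to[t]$. This arrow does not depend on $u$, because any two choices of $u$ are joined by a path, which commutes with $\beta$. By (C2), $g_{ts}$ exists for all distinct right descents $s,t$ of $w$. By Lemma 2(e), $g_{st}g_{ts}=1$.

Let $J=\{r,s,t\}$ consist of three right descents. By (C2), there is a loop $1_u\otimes\overline{Z_2}Z_1$ of reduced words for $w$. It is trivial by (R5) and Lemma 2(c),(e). Exactly three of its moves touch the last letter, one for each face containing the vertex $w_J$. So it runs once around the triangle $[r],[s],[t]$, and therefore $g_{rt}g_{ts}=g_{rs}$. These relations shorten every loop to the trivial one. ∎

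## 4. Removing peaks: proof of Theorem B

Fix $n$. Call a morphism *narrow* if it is a linear combination of diagrams of width less than $n$. A *peak* is a diagram $q\phi p$, where $p$ is a raising layer, $\phi$ is level of width $n$, and $q$ is a lowering layer.

**Proposition 4.** *Every peak is narrow.*

Theorem B follows at once. If a diagram $x\to y$ has width $n>\max(|x|,|y|)$, then its words of length $n$ lie in disjoint peaks. So it is narrow, and we induct on $n$.

*Proof of Proposition 4.*

**Step 1: the easy peaks.** Every peak $qp$ with $\phi=1$ is narrow. If the two generators share no strand, interchange them. Otherwise use the unit or counit law, or one of
$$\epsilon\eta=\alpha_s,\qquad\mu\Delta=0,\qquad(\mu\otimes1)(1\otimes\Delta)=\Delta\mu=(1\otimes\mu)(\Delta\otimes1).$$
By Lemma 2(a), it follows that a peak is narrow whenever $p$ or $q$ is a dot. It also follows that $qhp$ is narrow whenever $h$ is broken. By Lemma 2(d), it remains to treat peaks
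$$\mu_j\,\pi\,\Delta_i$$
where $\pi$ is a path. Their narrowness depends only on the class of $\pi$ under $\sim$.

**Step 2: transitivity.** Call a word *doubled* if it has two equal adjacent letters. Call a path $\pi$ between doubled words of length $n$ *good* if $\mu_j\pi\Delta_i$ is narrow for some $i,j$ for which it is defined.

Suppose that $\mu_j\pi\Delta_i$ and $\mu_k\pi'\Delta_j$ are narrow, where $\pi$ and $\pi'$ are composable. Insert (1) between $\pi'$ and $\pi$, at letters $j,j+1$:
$$
\begin{aligned}
\mu_k\pi'\pi\Delta_i={}&(\mu_k\pi'\Delta_j)(\epsilon_j\pi\Delta_i)+(\mu_k\pi'\eta_j)(\mu_j\pi\Delta_i)\\
&-(\mu_k\pi'\Delta_j)\,A\,(\mu_j\pi\Delta_i).
\end{aligned}
$$
Here $A$ is a box layer of width $n-1$. Each bracket is narrow, by hypothesis or by Step 1. Hence $\mu_k\pi'\pi\Delta_i$ is narrow.

By Step 1 we may take either path to be an identity. This shows that a good path has $\mu_j\pi\Delta_i$ narrow for *all* admissible $i,j$. The same calculation then shows that **a composite of good paths is good**.

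Call a path *elementary* if it has one of these forms:

- it never touches some pair of equal adjacent letters;
- it is the path $\theta$ or $\overline\theta$ of (R3), tensored with identities.

Elementary paths join doubled words and are closed under reversal. They are good, because the evident peak is zero. For the first kind this is $\mu\Delta=0$. For the second, (R3) gives
$$(1\otimes\mu)\,\theta\,(\Delta\otimes1)=\beta\,(\mu\Delta\otimes1)=0,\qquad
(\mu\otimes1)\,\overline\theta\,(1\otimes\Delta)=(\mu\Delta\otimes1)\,\overline\beta=0.$$

**Step 3: every path between doubled words is good.** Write a nonreduced word as $vz$, where $v$ is its longest reduced prefix. A *prefix path* is a path $\rho\otimes1_z:vz\to v'z$. Then $v'$ is the longest reduced prefix of $v'z$, so prefix paths are closed under composition and reversal. We prove three claims.

*(i) Every nonreduced word, of any length, has a prefix path to a doubled word.*

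The first letter $s$ of $z$ is a right descent of $v$. So some path takes $v$ to a word ending in $s$.

*(ii) A prefix path $\rho\otimes1_z:vz\to v'z$ between doubled words is good.*

If $z$ is doubled, the path is elementary. Otherwise both $v$ and $v'$ end in the first letter $s$ of $z$. By (C1) and Lemma 3, $\rho\sim\rho'\otimes1_s$ for some path $\rho'$. The path $\rho'\otimes1_{sz}$ is elementary.

*(iii) Every move between nonreduced words is equivalent to a composite of prefix paths and elementary paths.*

Write the move as $b=1_u\otimes\beta\otimes1_y:uay\to ua'y$, where $a,a'$ are the two alternating words in $s,t$ of length $m$. If a path $\gamma:u\to u'$ acts within a reduced prefix of $u$, then
$$b\sim(\overline\gamma\otimes1)\,(1_{u'}\otimes\beta\otimes1_y)\,(\gamma\otimes1),$$
and the outer factors are prefix paths. So we may replace $u$ by $u'$.

If $u$ is not reduced, we may thus assume by (i) that it is doubled. Then $b$ is elementary.

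If $u$ is reduced, we may assume by (C1) and (C3) that $u=u_0c$. Here $u_0$ is a reduced word for the shortest element of $uW_{\{s,t\}}$, and $c$ is an alternating word in $s,t$ of some length $k\ge0$. One of $ca$ and $ca'$ is alternating. Since the claim is invariant under reversing $b$, assume that it is $ca$.

For $0\le j\le k$, let $b_j$ be the move with source $u_0cay$ that acts on letters $j+1,\dots,j+m$ of $ca$. Then
$$b=b_k\sim(b_k\overline{b_{k-1}})\cdots(b_1\overline{b_0})\,b_0.$$
Each bracket is $\overline\theta$ tensored with identities. The move $b_0$ is a prefix path, because $u_0$ followed by $m$ alternating letters is reduced by (C3). This proves (iii).

Now take any path between doubled words. All its words are nonreduced. Apply (iii) to each move, and combine consecutive prefix paths. Each resulting prefix path joins doubled words, since its ends are ends of the original path or of elementary paths. By (ii) and Step 2, the whole path is good. ∎

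## 5. Light leaves

For a reduced word $w$, let $I(x,w)\subseteq\operatorname{Hom}(x,w)$ be the span of all morphisms of the form $\eta_i\,g$. Put
$$M(x,w)=\operatorname{Hom}(x,w)/I(x,w).$$
In particular, $M(x,\varnothing)=\operatorname{Hom}(x,\varnothing)$. Composing on top with a broken morphism gives zero in this quotient. So by Lemmas 2 and 3, a path $w\to w'$ induces an isomorphism $M(x,w)\to M(x,w')$, which up to a unit does not depend on the path.

Let $E(x,w)$ be the set of subexpressions of $x$ whose endpoint is the element represented by $w$. If $vs$ is reduced, deleting the last entry gives bijections
$$E(xs,v)\;\cong\;E(x,v)\sqcup E(x,vs)\;\cong\;E(xs,vs).$$
Use these to order each set $E(x,w)$ totally, by recursion, putting $E(x,v)$ before $E(x,vs)$. The order serves only to compare different choices of leaves.

**Proposition 5.** *Choose any light leaf $L_{\mathbf e}:x\to w$ for each $\mathbf e\in E(x,w)$.*

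(a) *The $L_{\mathbf e}$ span $M(x,w)$ over $R$. The span of each initial segment of this family is independent of the choices.*

(b) *The $L_{\mathbf e}$ form a basis of $M(x,w)$.*

*Proof.* We induct on the length of the source.

**The empty source.** By Theorem B, $M(\varnothing,\varnothing)$ is spanned by the identity. By (NC), it is free on the identity.

Let $w\ne\varnothing$. By Theorem B, $\operatorname{Hom}(\varnothing,w)$ is spanned by diagrams of width $|w|$. The last layer of such a diagram that is not level must be raising. Its target is reduced, so it is a dot. By Lemma 2(a), the diagram lies in $I(\varnothing,w)$. Thus $M(\varnothing,w)=0$, as required.

**From $x$ to $xs$.** After composing with a fixed path, we may assume that $w=v$ or $w=vs$, where $vs$ is reduced. Let $K\subseteq\operatorname{Hom}(x,vs)$ be the span of the morphisms $\eta_i\,g$ with $i\le|v|$, and put $N=\operatorname{Hom}(x,vs)/K$. The definitions give an exact sequence
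$$M(x,v)\xrightarrow{\;g\,\mapsto\,g\otimes\eta\;}N\longrightarrow M(x,vs)\longrightarrow0.\tag{2}$$

The first map is injective. Indeed, $1_v\otimes\epsilon$ induces a map $N\to M(x,v)$. The composite sends $g$ to $g\otimes\alpha_s$, which equals $v(\alpha_s)\,g$ in $M(x,v)$ by Lemma 2(d). By induction $M(x,v)$ is free over the domain $R$, and $v(\alpha_s)\ne0$.

By induction and (2), any families of light leaves $x\to v$ and $x\to vs$ therefore give an ordered basis of $N$:
$$(L_{\mathbf e}\otimes\eta)_{\mathbf e\in E(x,v)},\quad\text{followed by}\quad(L_{\mathbf e})_{\mathbf e\in E(x,vs)}.\tag{3}$$
The span of an initial segment of (3) is the image of such a span in $M(x,v)$, or the preimage of one in $M(x,vs)$. So it is independent of the choices.

Next we claim that the formulas for $D_1$ and $D_0$ define isomorphisms
$$D_1:N\xrightarrow{\ \sim\ }M(xs,v),\qquad D_0:N\xrightarrow{\ \sim\ }M(xs,vs).\tag{4}$$
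Bending down the last strand is an $R$-linear isomorphism, natural in $y$:
$$\operatorname{Hom}(x,ys)\xrightarrow{\ \sim\ }\operatorname{Hom}(xs,y),\qquad g\mapsto(1_y\otimes\epsilon\mu)(g\otimes1_s).\tag{5}$$
For $y=v$, it carries $K$ onto $I(xs,v)$. This proves the claim for $D_1$.

For $y=vs$, precede (5) with the isomorphism given by Lemma 1:
$$\operatorname{Hom}(x,vs)^{\oplus2}\xrightarrow{\ \sim\ }\operatorname{Hom}(x,vss),\qquad(g,h)\mapsto\Delta_{|v|+1}\,g+\eta_{|v|+1}\,h.$$
This too is natural in the word $v$. Under the composite, the morphisms with a dot on a letter of $v$ span the image of $K\oplus K$. Those with a dot on the last letter of $vs$ form the image of $0\oplus\operatorname{Hom}(x,vs)$. Hence $M(xs,vs)$ is identified with $N$ through the first summand. On that summand the composite is $D_0$, since $(1_s\otimes\epsilon\mu)(\Delta\otimes1_s)=\mu$. This proves (4).

The unit law gives
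$$D_1(L\otimes\eta)=U_0L,\qquad D_0(L\otimes\eta)=U_1L.$$
So (4) carries (3) to a family of light leaves indexed by $E(xs,w)$, in the prescribed order.

Finally, every family of light leaves $xs\to w$ arises in this way, up to units, in $M(xs,w)$. Such a leaf has the form $\pi\circ OL$. Here $\pi$ is a path, and $O$ is one of $U_0,U_1,D_0,D_1$, formed with a reduced word $v'$ for the same element as $v$. Choose a path $\rho:v'\to v$. By Lemma 3, $\pi$ is equivalent to $\rho$ or to $\rho\otimes1_s$. The interchange law now absorbs $\rho$ into $L$, giving a light leaf with target $v$ or $vs$. ∎

Part (a) uses only the exactness of (2), and so does not depend on (NC). The facts used in the proof are all invariant under turning diagrams upside down. Hence the proposition also holds for the diagrams $\overline{L_{\mathbf f}}:w\to y$, modulo morphisms of the form $g\,\epsilon_i$.

## 6. Proof of Theorem A

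**Spanning.** Let $T\subseteq\operatorname{Hom}(x,y)$ be the $R$-span of the chosen double leaves. Let $F_k$ be the span of the morphisms $x\to y$ that factor through a word of length at most $k$. Then $F_{-1}=0$ and $F_{|x|}=\operatorname{Hom}(x,y)$. Assume that $F_{k-1}\subseteq T$, and consider a morphism factoring through a word $z$ of length $k$.

Suppose that $z$ is not reduced. By claim (i) of §4, there is a path $\gamma:z\to z'$ to a doubled word. We have $1_z\sim\overline\gamma\,1_{z'}\gamma$. By (1), $1_{z'}$ is a sum of morphisms through shorter words. So our morphism lies in $F_{k-1}$.

Suppose that $z$ is reduced. Apply Proposition 5(a) to the factor $x\to z$, and its upside-down version to the factor $z\to y$. Modulo $F_{k-1}$, our morphism becomes an $R$-linear combination of double leaves through $z$. It remains to show that every such double leaf $\overline{L_{\mathbf f}}L_{\mathbf e}$ lies in $T$, whatever choices it involves. We induct on $(\mathbf e,\mathbf f)$ in the product order.

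The chosen double leaf for $(\mathbf e,\mathbf f)$ passes through a reduced word $z'$ for the same element as $z$. Insert $\overline\pi\pi$ in its middle, for a path $\pi:z'\to z$. This changes it only by a unit and an element of $F_{k-1}$. So $T$ contains a double leaf $\overline{L'_{\mathbf f}}L'_{\mathbf e}$ through $z$.

By Proposition 5(a), the class of $L_{\mathbf e}$ in $M(x,z)$ is a combination of $L'_{\mathbf e}$ and light leaves for smaller subexpressions. The same holds upside down for $\overline{L_{\mathbf f}}$. Thus, modulo $F_{k-1}$, the morphism $\overline{L_{\mathbf f}}L_{\mathbf e}$ is a combination of $\overline{L'_{\mathbf f}}L'_{\mathbf e}$ and double leaves for smaller pairs. It therefore lies in $T$.

Hence $F_k\subseteq T$ for all $k$, and the chosen double leaves span.

**Independence.** Let $y^{\mathrm{rev}}$ be the word $y$ read backwards. Repeated use of (5) gives
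$$\operatorname{Hom}(x,y)\cong\operatorname{Hom}(xy^{\mathrm{rev}},\varnothing)=M(xy^{\mathrm{rev}},\varnothing).$$
By Proposition 5(b), this module is free of rank $|E(xy^{\mathrm{rev}},\varnothing)|$. A subexpression of $xy^{\mathrm{rev}}$ with endpoint $1$ is the same as a pair of subexpressions of $x$ and $y$ with equal endpoints. So the rank equals the number of chosen double leaves. Over a commutative ring, $r$ elements that span a free module of rank $r$ form a basis. ∎

## References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.

[El] B. Elias, *The two-color Soergel calculus*, Compos. Math. 152 (2016); arXiv:1308.6611.

[EK] B. Elias and M. Khovanov, *Diagrammatics for Soergel categories*, Int. J. Math. Math. Sci. (2010); arXiv:0902.4700.

[EW] B. Elias and G. Williamson, *Soergel calculus*, Represent. Theory 20 (2016); arXiv:1309.0865.

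[EW2] B. Elias and G. Williamson, *Localized calculus for the Hecke category*, Ann. Math. Blaise Pascal 30 (2023); arXiv:2011.05432.

[EW3] B. Elias and G. Williamson, *Diagrammatics for Coxeter groups and their braid groups*, Quantum Topol. 8 (2017); arXiv:1405.4928.

[H1] A. Hazi, *Existence and rotatability of the two-colored Jones–Wenzl projector*, arXiv:2302.14476.

[H2] A. Hazi, *Some remarks on realizations defining diagrammatic Hecke categories*, arXiv:2608.02187.

[L1] N. Libedinsky, *Sur la catégorie des bimodules de Soergel*, J. Algebra 320 (2008).

[L2] N. Libedinsky, *Presentation of right-angled Soergel categories by generators and relations*, J. Pure Appl. Algebra 214 (2010).

[L3] N. Libedinsky, *Light leaves and Lusztig's conjecture*, Adv. Math. 280 (2015).

[N] L. Nechitailo, *Explicit $H_3$ relation in the diagrammatic Hecke category*, arXiv:2609.34053.

[T] J. Tits, *A local approach to buildings*, in *The Geometric Vein*, Springer, 1981.
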